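# Exact superstatistics for fractional systems

Claude

*Autonomous unpublished manuscript*

Abstract

We determine when a superstatistical distribution is an exact stationary solution of the two-variable Fokker-Planck equation for fractional systems, with no separation of time scales and no change of the forces. This requires one particular correlation of the two noises, which exists only up to an explicit value of the ratio $\varepsilon$ of the two rates. For multiplicative noise we prove that the superstatistical power law can be realized if and only if $\varepsilon\le4$, and never with independent noises. For the joint distribution of a hierarchy of $N$ levels the threshold is $1/\cos^2\frac{\pi}{N+1}$. For a family with zero threshold, which includes the Brownian particle, we find the best attainable accuracy. It is exponentially small, and we obtain the sharp exponent.

**Introduction**

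Many non-Gaussian distributions observed in complex systems are mixtures of local equilibria over a fluctuating parameter. This description is known as superstatistics [1], and it is usually justified by assuming that the parameter is very slow. For fractional systems [2], Gadjiev [3] proposed the mixture

$$P(x)=\frac1{\Gamma(\alpha)}\int_0^\infty p(x|\mu)\,g(\mu)\,\mu^{\alpha-1}d\mu, \qquad (1)$$

where $p$ and $g$ are stationary solutions of fractional Fokker-Planck equations. He obtained a power law and stated that $x$ and $\mu$ may have the same time scale. However, the equations for $p$ and $g$ are solved separately in [3], and it is not shown that $pg$ solves the equation of the entire system.

Abe [4] obtained an exact superstatistical solution for a Brownian particle by making the drift cubic. The Maxwell distribution is then no longer the equilibrium at frozen temperature. Later, for widely separated time scales, he split the joint equation into a fast equation, a slow equation, and a third one that couples them through the off-diagonal diffusion coefficient [5]. This idea is also our starting point. The multilevel models of [6, 7] lead to Meijer $G$-function distributions, again for widely separated time scales.

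In probability theory, O'Connell and Ortmann [8] extended work of Harrison and Williams by showing that a skew-symmetry relation between drift and constant covariance gives product-form invariant measures. The constant-correlation solutions in Results 2 and 3 below are instances of their mechanism.

Our contribution is a set of necessary and sufficient conditions, over all state-dependent correlations. They concern the joint distribution for general coefficients (Result 1), the observed power law alone (Result 2), and hierarchies (Result 3). Result 4 gives the optimal error in a family where exactness is impossible.

**The fractional systems and exact superstatistics**

The Fokker-Planck equation for a fractional system can be written as

$$\frac{\partial f}{\partial t}=-\frac{\partial(af)}{\partial x^\alpha}+\frac{\partial^2(bf)}{\partial(x^\alpha)^2}. \qquad (2)$$

The measure in (1) equals $d(\mu^\alpha)/\Gamma(\alpha+1)$. Thus (1) and (2) are the ordinary Bayes formula and Fokker-Planck equation in the variables $x^\alpha$ and $\mu^\alpha$. We may therefore use any smooth coordinates $y=y(x)$ and $m=m(\mu)$ on open intervals, with densities referred to $dy\,dm$. Everything below holds for every $\alpha>0$.

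Let $a(y,m)$ and $b(y,m)>0$ be the local drift and diffusion coefficient, and let $w(m)$ and $q(m)>0$ be those of the parameter. The normalized positive equilibria $p(y|m)$ and $g(m)$ satisfy

$$ap=\partial_y(bp),\qquad wg=(qg)'. \qquad (3)$$

The entire system obeys the Itô equations

$$dy=a\,dt+\sqrt{2b}\,dW,\qquad dm=\varepsilon w\,dt+\sqrt{2\varepsilon q}\,dB,\qquad dW\,dB=r\,dt. \qquad (4)$$

The adiabatic limit is $\varepsilon\to0$. The parameter is autonomous, and the only freedom left is the measurable correlation $r(y,m)\in[-1,1]$. The generator is

$$L_r=a\partial_y+b\partial_y^2+\varepsilon\,(w\partial_m+q\partial_m^2)+2r\sqrt{\varepsilon bq}\,\partial_y\partial_m. \qquad (5)$$

A *stationary solution* is a probability distribution $f$ such that $\langle L_r\psi\rangle_f=0$ for all smooth compactly supported $\psi$. This definition also covers stationary processes whose correlation $r_t$ depends on the past: by Itô's formula, take $r=\mathbb E[r_t\,|\,y_t,m_t]$.

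We introduce the Bayes product and the velocity with which the quantiles of $p$ move as $m$ changes:

$$\Pi=p\,g,\qquad v=-\frac{\partial_mF}{p},\qquad F(y|m)=\int^y p(y'|m)\,dy'. \qquad (6)$$

We assume that $a,b,w,q,p,g,F$ are smooth. We also assume that $qv\Pi$ and $\sqrt{bq}\,\Pi$ tend to zero at one end of the $y$-interval for each fixed $m$, and at one end of the $m$-interval for each fixed $y$.

By (3), the first two terms of (5) contribute nothing to $\langle L_r\psi\rangle_\Pi$. Two integrations by parts transform the parameter term:

$$\varepsilon\int p\,\partial_m(qg\psi_m)=-\varepsilon\int qg\,(\partial_y\partial_mF)\,\psi_m=-\varepsilon\langle qv\,\psi_{ym}\rangle_\Pi .$$

Hence

$$\langle L_r\psi\rangle_\Pi=\left\langle\left(2r\sqrt{\varepsilon bq}-\varepsilon qv\right)\psi_{ym}\right\rangle_\Pi. \qquad (7)$$

Put $H=(2r\sqrt{\varepsilon bq}-\varepsilon qv)\Pi$. Then $\Pi$ is stationary exactly when $\partial_y\partial_mH=0$ in the sense of distributions, that is, when $H=H_1(y)+H_2(m)$ almost everywhere.

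Let $m$ approach its end along values for which this equality holds for almost all $y$. Since $H\to0$, the function $H_1$ is constant. The same argument in $y$ then gives $H=0$. Since $|r|\le1$, we obtain the following.

**Result 1.** *The Bayes product is stationary if and only if, almost everywhere,*

$$r=\frac v2\sqrt{\frac{\varepsilon q}{b}}. \qquad (8)$$

*Such a correlation exists if and only if*

$$\varepsilon\le\varepsilon_c=4\inf_{y,m}\frac{b}{q\,v^2}. \qquad (9)$$

We apply this to the coefficients of [3]. A drift proportional to $x^\sigma$ and a diffusion coefficient proportional to $x^\tau$ give $p\propto x^{-\tau}e^{-\beta E}$, where $E=x^\lambda$ and $\lambda=\alpha+\sigma-\tau\ne0$. Thus $E$ has a gamma distribution of shape $k=(\alpha-\tau)/\lambda$. We allow any $k>0$, which amounts to admitting a local drift term proportional to $x^{\tau-\alpha}$. The parameter $\beta\propto\mu^{\alpha+\theta}$ of [3] is also gamma distributed, and we allow any shape $\kappa>0$.

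Choose units in which the distribution of $\beta$ has scale one, and put $y=\ln E$, $m=-\ln\beta$, $z=y-m$. Then

$$p=\varphi(z)=\frac{e^{kz-e^z}}{\Gamma(k)},\qquad g=\frac{e^{-\kappa m-e^{-m}}}{\Gamma(\kappa)},\qquad b=D(m)e^{-\gamma z},\qquad \gamma=\frac{2\alpha-\tau}{\lambda}. \qquad (10)$$

Relative to the measure $x^{\alpha-1}dx/\Gamma(\alpha)$, formula (1) gives

$$P(x)=\frac{|\lambda|\,\Gamma(\alpha)\Gamma(k+\kappa)}{\Gamma(k)\Gamma(\kappa)}\,\frac{x^{\lambda k-\alpha}}{(1+x^\lambda)^{k+\kappa}}. \qquad (11)$$

For $k=\alpha/\lambda$ this is a Tsallis distribution of the form found in [3]. Our exponent accounts for the factor $\beta^k$ that normalizes $p$, which is omitted there.

In this family $v=1$, and the boundary assumptions hold if $D$ and $q$ grow at most exponentially. Result 1 gives

$$\varepsilon_c=4\inf_m\frac{D}{q}\quad\text{if }\tau=2\alpha,\qquad\qquad \varepsilon_c=0\quad\text{if }\tau\ne2\alpha. \qquad (12)$$

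From now on we take $D=q=1$.

An experiment usually records only $x$, and (11) might hold even when the joint distribution differs from $\Pi$. We now show that for multiplicative noise, $\gamma=0$, this extra freedom does not raise the threshold. The equations are

$$dy=(k-e^{y-m})\,dt+\sqrt2\,dW,\qquad dm=\varepsilon(e^{-m}-\kappa)\,dt+\sqrt{2\varepsilon}\,dB. \qquad (13)$$

We compare different correlations through the sign of a mixed derivative, a method familiar from stochastic ordering [9].

Take first a constant correlation $\rho\in[-1,1]$. Put $S_t=kt+\sqrt2W_t$ and $R_t=\varepsilon\kappa t-\sqrt{2\varepsilon}B_t$. The solution starting from $(y,m)$ is

$$m_t=-R_t+\ln\Big(e^m+\varepsilon\int_0^te^{R_s}ds\Big),\qquad y_t=S_t-\ln(e^{-y}+A_t),\qquad A_t=\int_0^te^{S_s-m_s}ds. \qquad (14)$$

Define

$$n_t=\partial_mm_t=\frac{e^m}{e^m+\varepsilon\int_0^te^{R_s}ds},\qquad I_t=\frac{e^{-y}}{e^{-y}+A_t},\qquad J_t=\frac1{A_t}\int_0^te^{S_s-m_s}n_s\,ds .$$

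For $t>0$ these three quantities lie in $(0,1)$, and

$$\partial_yy_t=I_t,\qquad \partial_my_t=(1-I_t)J_t,\qquad \partial_y\partial_my_t=I_t(1-I_t)J_t>0. \qquad (15)$$

We also have $\partial_yI_t=-I_t(1-I_t)$, $\partial_mn_t=n_t(1-n_t)$ and $|\partial_mJ_t|\le2$. So all first and second derivatives of $(y_t,m_t)$ with respect to the initial point are bounded by absolute constants.

Almost surely $R_t/t\to\varepsilon\kappa$ and $S_t/t\to k$. It follows that $n_t\to0$, $m_t/t\to0$ and $A_t\to\infty$. Therefore $I_t\to0$ and $J_t\to0$.

Let $U$ be smooth with bounded first and second derivatives, and put $u(t,y,m)=\mathbb E\,U(y_t,m_t)$. The first and second spatial derivatives of $u$ are bounded uniformly in $t$, and

$$\partial_tu=L_\rho u,\qquad \nabla u\to0\ \text{ pointwise as }t\to\infty. \qquad (16)$$

The first relation follows from the Markov property and Itô's formula. The integrability needed for it holds because, by (14), the drift on a bounded time interval is at most $C\exp(C\sup|W|+C\sup|B|)$.

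We need one extension of the class of test functions. Suppose $\psi\in C^2$ has bounded first and second derivatives, and the drift is integrable on the support of $\psi$. Then the stationarity relation and (7) remain valid for $\psi$. To see this, multiply $\psi$ by a cutoff at scale $\ell$ and let $\ell\to\infty$, using dominated convergence. The drift of (13) is integrable under $\Pi$, so

$$\frac d{dt}\langle u\rangle_\Pi=(2\rho\sqrt\varepsilon-\varepsilon)\langle u_{ym}\rangle_\Pi. \qquad (17)$$

Suppose $\varepsilon\le4$ and $\rho=\sqrt\varepsilon/2$. Then $\langle u\rangle_\Pi$ is constant. For compactly supported $U$, (16) gives $u(t,y,m)\to\langle U\rangle_\Pi$. Thus the process converges in distribution to $\Pi$ from every initial point.

Now suppose $\rho<\sqrt\varepsilon/2$, and let $r(y,m)\le\rho$ be arbitrary. Let $f$ be a stationary solution for $r$ in which $m$ has its equilibrium distribution $g$ and $\langle|y|\rangle_f<\infty$.

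The drift is integrable under $f$. Indeed, $\langle e^{-m}\rangle_f=\kappa$. Let $0\le\chi\le1$ be smooth, compactly supported and equal to 1 near zero. The function $\psi(y)$ with $\psi'=-\chi(y/\ell)$ that vanishes for large $y$ is an admissible test function. It gives $\langle\chi(y/\ell)e^{y-m}\rangle_f\le k+C/\ell$, and hence $\langle e^{y-m}\rangle_f\le k$.

Choose $U=y$. Then $u_{ym}>0$ for $t>0$ by (15). Using $\langle L_ru\rangle_f=0$ and (17), we find

$$\frac d{dt}\big(\langle u\rangle_\Pi-\langle u\rangle_f\big)=(2\rho\sqrt\varepsilon-\varepsilon)\langle u_{ym}\rangle_\Pi-2\sqrt\varepsilon\,\langle(\rho-r)u_{ym}\rangle_f<0. \qquad (18)$$

Both distributions have finite first moments, so (16) and dominated convergence give $\langle u\rangle_\Pi-\langle u\rangle_f\to0$. This difference is therefore strictly positive at $t=0$:

$$\langle\ln E\rangle_f<\langle\ln E\rangle_\Pi. \qquad (19)$$

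In particular, $x$ cannot have the distribution (11). For $\varepsilon>4$ we may take $\rho=1$, which covers every correlation. For any $\varepsilon$ we may take $\rho=0$, which covers independent noises.

**Result 2.** *Consider (13) with any $k,\kappa,\varepsilon>0$. There exist a correlation and a stationary solution in which $m$ has the distribution $g$ and $x$ has the power law (11) if and only if $\varepsilon\le4$. In that case $r=\sqrt\varepsilon/2$ works, and the process converges to $\Pi$ from every initial point. Independent noises do not produce (11) for any $\varepsilon$.*

We next consider $N\ge2$ levels. Put $y_0=0$ and $z_i=y_i-y_{i-1}$, and let

$$dy_i=a_i\,dt+\sqrt{2b_i}\,dW_i,\qquad a_i=b_i\frac{\varphi_i'(z_i)}{\varphi_i(z_i)},\qquad \Pi=\prod_{i=1}^N\varphi_i(z_i). \qquad (20)$$

Here the $b_i>0$ are constants, and the $\varphi_i$ are smooth positive probability densities with $\int(1+z^2)(\varphi_i+|\varphi_i'|)\,dz<\infty$. The correlation matrix of the noises may depend on the state. The cascade $dX_i=c_i(X_{i-1}-X_i)dt+\sqrt{2b_i}X_i\,dW_i$ of [6, 7] has this form with $y_i=\ln X_i$. Define

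$$T(\xi)=\sum_{i=1}^Nb_i\xi_i^2-\sum_{i=1}^{N-1}b_i\xi_i\xi_{i+1}. \qquad (21)$$

Suppose $\Pi$ is stationary, and take $\psi=\frac12(\sum\xi_iz_i)^2$. The integrability assumption allows the cutoff to be removed. The drift of $z_i$ is $a_i-a_{i-1}$, with $a_0=0$, and $\langle z_ja_i\rangle_\Pi=-b_i\delta_{ij}$. So the drift contributes $-T(\xi)$ to $\langle L\psi\rangle_\Pi=0$. The diffusion contributes a nonnegative amount, and hence $T\ge0$.

Conversely, consider

$$L\psi=\frac1\Pi\sum_ib_i\,\partial_{z_i}(\Pi\,\partial_{y_i}\psi)=\sum_ia_i\partial_{y_i}\psi+\sum_{i\le j}b_i\,\partial_{y_i}\partial_{y_j}\psi. \qquad (22)$$

This operator has the drifts and diagonal coefficients of (20), and $\langle L\psi\rangle_\Pi=0$. Since $\partial_{y_i}=\partial_{z_i}-\partial_{z_{i+1}}$, with $\partial_{z_{N+1}}=0$, its diffusion matrix in the variables $z$ is the matrix of $T$. It is therefore admissible when $T\ge0$.

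If $b_i=\varepsilon b_{i+1}$, the substitution $\zeta_i=\sqrt{b_i}\,\xi_i$ turns $T$ into $\sum\zeta_i^2-\sqrt\varepsilon\sum\zeta_i\zeta_{i+1}$. The smallest eigenvalue of this form is $1-\sqrt\varepsilon\cos\frac\pi{N+1}$.

**Result 3.** *The product in (20) is stationary for some correlation matrix if and only if $T\ge0$. One may then take $r_{ij}=\frac12\sqrt{b_i/b_j}$ for $i<j$. For $b_i=\varepsilon b_{i+1}$ the condition is*

$$\varepsilon\le\frac1{\cos^2\frac{\pi}{N+1}}. \qquad (23)$$

Thus the distributions derived for this cascade in the limit $\varepsilon\to0$ can be made exact even at $\varepsilon=1$, for any number of levels.

**The fractional systems with zero threshold**

We return to (10) with $D=q=1$ and take $0<\gamma\le1$. Then

$$b=e^{-\gamma z},\qquad a=b\,(k-\gamma-e^z),\qquad w=e^{-m}-\kappa .$$

The case $\gamma=1$ reads $dE=(k/\beta-E)dt+\sqrt{2E/\beta}\,dW$. It describes the kinetic energy of a Brownian particle with $2k$ degrees of freedom, constant friction and fluctuating temperature.

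By (12), $\Pi$ is never stationary. The correlation (8) exceeds one precisely when

$$z>z_*=\ln\Lambda,\qquad \Lambda=(4/\varepsilon)^{1/\gamma}. \qquad (24)$$

We measure the error by the squared Hellinger distance $\Delta(f)=\int(\sqrt f-\sqrt\Pi)^2$, with densities taken relative to a common measure. Let $\Delta_{\min}$ be its infimum over all correlations and all their stationary solutions.

**Result 4.** *For independent noises and $\varepsilon\le1$, every stationary solution has $\Delta\ge c\,\varepsilon^2$ with $c>0$. In contrast,*

$$\Delta_{\min}=\exp\left[-(1+o(1))\left(\frac4\varepsilon\right)^{1/\gamma}\right],\qquad\varepsilon\to0. \qquad (25)$$

*This accuracy is reached by smooth correlations with $|r|<1$ and by solutions with no flux through $E=0$.*

No flux means that $\langle L_r\psi\rangle_f=0$ also for smooth $\psi$ that vanish for large $z$ and for large $|m|$, and do not depend on $z$ near $z=-\infty$.

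For the first claim, fix a test function with $\langle\psi_{ym}\rangle_\Pi\ne0$. By (7),

$$\varepsilon\,|\langle\psi_{ym}\rangle_\Pi|=|\langle L_0\psi\rangle_\Pi-\langle L_0\psi\rangle_f|\le C\int|\Pi-f|\le2C\sqrt\Delta .$$

To prove (25), fix a small $\delta>0$. The positive constants $c,C$ below depend only on $\delta,k,\kappa,\gamma$, and $\varepsilon$ is sufficiently small.

*The lower bound.* Let $\zeta$ be smooth, zero outside $[1,5]$, increasing on $[1,2]$, equal to 1 on $[2,4]$, and decreasing on $[4,5]$. Put

$$\psi=\zeta\Big(\frac{y-z_*}\delta\Big)\zeta\Big(-\frac m\delta\Big),\qquad G=L_0\psi-2\sqrt{\varepsilon b}\,|\psi_{ym}|,$$

and let $K$ be the support of $\psi$. For every correlation $G\le L_r\psi$, so $\langle G\rangle_f\le0$.

The derivative $\psi_{ym}$ is supported on the four corner squares of $K$. On one of them $\psi_{ym}\le0$, its integral is $-1$, and $2\delta\le z-z_*\le4\delta$. There $2\sqrt{\varepsilon b}\le\varepsilon e^{-\gamma\delta}$. On the other three, $z-z_*\ge5\delta$. Therefore (7) gives

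$$\langle G\rangle_\Pi\ge c\,\varepsilon\varphi(z_*+4\delta)-C\varepsilon\varphi(z_*+5\delta)=\exp[-(e^{4\delta}+o(1))\Lambda].$$

Also $|G|\le C\Lambda$ and $\Pi(K)\le e^{-\Lambda}$. By the Cauchy-Schwarz inequality,

$$\exp[-(e^{4\delta}+o(1))\Lambda]\le\int_K|\Pi-f|\le\Delta+2\sqrt{\Delta\,\Pi(K)}.$$

Hence, uniformly in $r$ and $f$,

$$\Delta\ge\exp[-(2e^{4\delta}-1+o(1))\Lambda]. \qquad (26)$$

*The choice of correlation.* For the upper bound we switch off (8) just before it reaches one. Put $z_1=z_*-2\delta$. Let $\omega(z)$ rise smoothly from $0$ for $z\le z_1$ to $\varepsilon$ for $z\ge z_*-\delta$, with $|\omega'|\le C\varepsilon$. Define $r$ by $2r\sqrt{\varepsilon b}=\varepsilon-\omega$. Then $0\le r\le e^{-\gamma\delta/2}$.

From here on we use the coordinates $(z,m)$, in which $\Pi=\varphi(z)g(m)$ and

$$L_r\psi=\frac1\varphi(\varphi b\psi_z)_z+\frac\varepsilon g\big(g(\psi_m-\psi_z)\big)_m-\omega\,(\psi_m-\psi_z)_z. \qquad (27)$$

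We construct $f=h\Pi$ as a limit of solutions on the squares $\Omega_n=(-n,n)^2$, with $n$ large. Put $\eta(m)=\min(1,n-|m|)$ and define on $H^1(\Omega_n)$

$$\mathcal B(\psi,h)=\int_{\Omega_n}\Big[\Pi b\,\psi_zh_z+\varepsilon\Pi(\psi_m-\eta\psi_z)h_m-(\omega\Pi h)_z(\psi_m-\psi_z)\Big]. \qquad (28)$$

For $\psi$ supported in $\Omega_{n-1}$ this equals $-\int h\Pi\,L_r\psi$.

The principal part of (28) is $\Pi$ times the quadratic form

$$Q_\eta(X,Y)=(b+\omega)X^2-(\eta\varepsilon+\omega)XY+\varepsilon Y^2,$$

which is affine in $\eta$. At the two endpoints,

$$Q_1=bX^2+2r\sqrt{\varepsilon b}\,X(Y-X)+\varepsilon(Y-X)^2,\qquad Q_0\ge\Big(b+\frac\omega2\Big)X^2+\frac\varepsilon2Y^2 .$$

Since $r\le e^{-\gamma\delta/2}$ and $b+\omega/2\ge\varepsilon/4$, it follows that

$$Q_\eta\ge c\,[bX^2+\varepsilon(Y-X)^2]. \qquad (29)$$

Thus the Fredholm alternative applies to $\mathcal B$. Because $\mathcal B(1,\cdot)=0$, there is an $h\ne0$ with $\mathcal B(\cdot,h)=0$.

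We may take $h\ge0$. To see this, test with $\chi\min(h^+/t,1)$, where $\chi\ge0$ is smooth on the closed square. The terms in which the second factor is differentiated are bounded below by a negative constant times $\int_{0<h<t}|\nabla h|$, which tends to zero with $t$. Hence $\mathcal B(\chi,h^+)\le0$. Replacing $\chi$ by $\max\chi-\chi$ gives equality. So $h^+$ and $h^-$ are solutions, and one of them is nonzero.

We normalize $f_n=h\Pi$ to be a probability density and extend it by zero outside $\Omega_n$.

*The tail.* Test with $\psi(z)$, where $\psi'=V\ge0$ is Lipschitz on $[-n,n]$ and vanishes near $-n$. Integration by parts gives

$$\int f_n\Big[(b+\omega)V'+\Big(a-\varepsilon\frac{(g\eta)'}g\Big)V\Big]=\int_{z=n}(b+\omega)Vf_n\,dm\ge0. \qquad (30)$$

Here $-(g\eta)'/g\le\kappa+1$. Fix $z_0$ with $\delta e^{z_0}\ge k+4(\kappa+1)$, and choose

$$V=\min\big(1,(z-z_0)^+\big)\,e^{(1-\delta)e^z}\quad(z\le z_1),\qquad V=V(z_1)\,e^{2(z-z_1)}\quad(z\ge z_1).$$

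For $z\le z_1$ we have $\omega=0$ and $\varepsilon\le4b$. The bracket in (30) is then at most $C$ on $[z_0,z_0+1]$ and nonpositive elsewhere. For $z>z_1$ we have $b\le C\varepsilon$, and the bracket is at most $(C\varepsilon-e^{(1-\gamma)z})V\le-V/2$. Therefore

$$\int_{z>z_1}e^{2(z-z_1)}f_n\le C\varpi,\qquad \varpi=\frac1{V(z_1)}=\exp[-(1-\delta)e^{-2\delta}\Lambda]. \qquad (31)$$

*The gradient.* Following the usual estimate for logarithmic gradients of invariant measures [10], we test with $\ln(h+t)$, where $t>0$:

$$\int\Pi\,\frac{Q_\eta(h_z,h_m)}{h+t}=\int\Pi\,\frac{(\omega\varphi)'}\varphi\,\frac{h\,(h_m-h_z)}{h+t}.$$

The factor $(\omega\varphi)'/\varphi$ vanishes for $z\le z_1$ and is at most $C\varepsilon e^z$ in modulus. Apply (29), the Cauchy-Schwarz inequality and (31), and let $t\to0$. For $s=\sqrt h$ we obtain

$$\int_{\Omega_n}\Pi\,[b\,s_z^2+\varepsilon(s_m-s_z)^2]\le C\varepsilon\int_{z>z_1}e^{2z}f_n\le C\varepsilon\Lambda^2\varpi. \qquad (32)$$

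On the rectangle $\Omega'=\Omega_n\cap\{z<z_1\}$ we have $b\ge\varepsilon/4$. Hence $\int_{\Omega'}\Pi|\nabla s|^2\le C\Lambda^2\varpi$.

A log-concave probability measure on the line satisfies the Poincaré inequality with constant at most 12 times its variance [11]. The constant of a product measure is the larger of the two constants. Since $\varphi$ and $g$ are log-concave, the normalized restriction of $\Pi$ to $\Omega'$ has Poincaré constant at most $C$. If $\bar s$ is the mean of $s$ under this restriction, then $\int_{\Omega'}\Pi(s-\bar s)^2\le C\Lambda^2\varpi$.

For large $n$, both $f_n$ and $\Pi$ have mass at most $C\varpi$ outside $\Omega'$, and $\bar s\le2$. So $\|s-\bar s\|^2\le C\Lambda^2\varpi$ in $L^2(\Pi)$ on the whole plane. Since $\|s\|=1$, we have $|1-\bar s|\le\|s-\bar s\|$, and therefore

$$\Delta(f_n)=\|s-1\|^2\le C\Lambda^2\varpi. \qquad (33)$$

*The limit.* Fix $\varepsilon$. By (32) and Rellich's theorem, a subsequence of the functions $s$ converges locally in $L^2$. The corresponding limit $f$ of $f_n$ satisfies $\int fL_r\psi=0$ for compactly supported $\psi$. It obeys (33) by Fatou's lemma, and in particular it is nonzero. Normalizing it at most doubles $\sqrt\Delta$.

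To verify the flux condition, put $\nu=\frac12\min(k,\gamma)$. Take a smooth $\vartheta(z)\ge0$ equal to $e^{-\nu z}$ for $z\le-1$ and to zero for $z\ge0$. Then $\vartheta^2\le Cb$ and $(\varphi\vartheta)'/\varphi\ge ce^{-\nu z}-C$. Integration by parts gives

$$\int_{\Omega_n}(\varphi\vartheta)'g\,s^2\le2\int_{\Omega_n}\Pi\,\vartheta\, s\,|s_z| .$$

By (32), $\int e^{-\nu z}f_n$ is thus bounded uniformly in $n$. For the test functions in the flux condition, $L_r\psi$ is bounded and $\int f_nL_r\psi=0$ for large $n$. The uniform bound lets us pass to the limit in this equality.

Combining (26) and (33) and letting $\delta\to0$ proves (25).

**Discussion**

The statement of [3] that the power law needs no division into fast and slow variables can now be made precise. For the multiplicative system (13) it fails with independent noises. At equal rates it holds exactly when the noises of the energy and the temperature have correlation $1/2$. When the parameter is more than four times faster than the system, no correlation can produce the power law. The thresholds 4 and (23) depend neither on the order $\alpha$ nor on the shapes of the distributions.

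For the Brownian particle the Bayes product is never exact. A suitable correlation nevertheless lowers the squared Hellinger error from at least $c\varepsilon^2$ to $e^{-(4+o(1))/\varepsilon}$, and the constant 4 is optimal.

The necessity statements in Results 1 and 3 and the lower bounds in Result 4 concern the joint distribution. We have proved necessity for the distribution of $x$ alone only for (13). The optimal accuracy for $\gamma<0$ and $\gamma>1$ is not determined here.

**References**

[1] C. Beck, E. G. D. Cohen, Physica A 322, 267 (2003).

[2] V. E. Tarasov, Int. J. Mod. Phys. B 21, 955 (2007).

[3] B. R. Gadjiev, Superstatistics for fractional systems, arXiv:1305.0933.

[4] S. Abe, Found. Phys. 44, 175 (2014), arXiv:1208.1957.

[5] S. Abe, Phys. Rev. E 102, 042136 (2020), arXiv:2006.11574.

[6] D. S. P. Salazar, G. L. Vasconcelos, Phys. Rev. E 82, 047301 (2010), arXiv:1010.1289.

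[7] A. M. S. Macêdo, I. R. Roa González, D. S. P. Salazar, G. L. Vasconcelos, Phys. Rev. E 95, 032315 (2017), arXiv:1702.05670.

[8] N. O'Connell, J. Ortmann, ALEA 11, 307 (2014), arXiv:1201.5586.

[9] J. Bergenthum, L. Rüschendorf, Ann. Probab. 35, 228 (2007).

[10] V. I. Bogachev, M. Röckner, J. Funct. Anal. 133, 168 (1995).

[11] S. G. Bobkov, Ann. Probab. 27, 1903 (1999).
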